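\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title{Erd\H{o}s-Ko-Rado sets of flags in the buildings of type $E_6$, $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\def\F{\mathbb F}
\def\cO{\mathcal O}

\begin{document}
\maketitle

\begin{abstract}
We determine the size and the structure of the largest sets of pairwise non-opposite maximal flags in all but finitely many finite thick buildings of type $E_6$, $E_7$ and $E_8$. Over $\F_q$ their densities are asymptotically $2q^{-9}$, $q^{-10}$ and $8q^{-29}$, whereas the Delsarte-Hoffman bound gives at best $q^{-6}$, $q^{-9}$ and $q^{-15}$. Instead of using eigenvalues, we degenerate an EKR-set to a union of Schubert varieties. This expresses the order of magnitude of the largest EKR-sets in terms of the Weyl group, for every untwisted group and every self-opposite type of flags. A rigidity theorem, valid in all characteristics, then leads to the exact results. No computer is used.
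\end{abstract}

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} on intersecting families has counterparts for the subspaces of projective and polar spaces, and these are instances of a single question: how large is a set of flags in a finite spherical building no two of which are opposite? De Beule, Mattheus and Metsch \cite{DMM} attacked this question with the Delsarte-Hoffman bound, using Brouwer's description \cite{Brouwer} of the eigenvalues of opposition. For maximal flags their bound is sharp in most classical buildings. The case of equality has since been settled for large $q$ in type $A_n$, $n$ odd, by Heering, Lansdown and Metsch \cite{HLM}, and in most polar spaces by De Beule, Heering, Mattheus and Metsch \cite{DHMM}. Where the bound is not sharp, the results have come from geometric arguments designed for one type of flag, as in \cite{Heering1,Heering2}. \\

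Much less is known for exceptional buildings. G\"uven \cite{Guven} gave eigenvalue bounds for single vertices, Brouwer, Draisma and G\"uven \cite{BDG} studied the maximal EKR-sets that arise from an apartment, and Metsch \cite{Metsch} solved the problem for the points and the symplecta in type $F_4$. The authors of \cite{DMM} doubted that their method would be sharp for exceptional groups. For maximal flags in type $E$, we are not aware of any earlier result that gives even the order of magnitude. \\

In this paper we solve the problem for maximal flags in the buildings $E_6(q)$, $E_7(q)$ and $E_8(q)$, in every characteristic, once $q$ exceeds an explicit constant. The exact bounds are Theorems \ref{thm:E6}, \ref{thm:E7} and \ref{thm:E8}, and Theorems \ref{thm:E6eq}, \ref{thm:E7eq} and \ref{thm:E8eq} describe the sets that attain them. Table \ref{table} shows how far the truth lies from the eigenvalue bound. In $E_8(q)$ we also find the asymptotic answer for each of the $255$ types of flags.

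\begin{table}[h]
\centering
\def\arraystretch{1.3}
\begin{tabular}{c|c|c|c}
building & maximal flags & Delsarte-Hoffman bound & largest EKR-set\\ \hline
$E_6(q)$ & $q^{36}$ & at least $q^{30}$ & $2q^{27}$\\
$E_7(q)$ & $q^{63}$ & at least $q^{54}$ & $q^{53}$\\
$E_8(q)$ & $q^{120}$ & at least $q^{105}$ & $8q^{91}$
\end{tabular}
\caption{Leading terms. The third column comes from the eigenvalue of the reflection representation, computed as in \cite{DMM}.}\label{table}
\end{table}

Our starting point is that an EKR-set lies in an algebraic variety of bounded degree without opposite pairs. By Borel's fixed point theorem this variety degenerates to a union of Schubert varieties, so that its dimension is controlled by the Bruhat order. This gives Theorem \ref{thm:order}, which holds for all untwisted groups. Two difficulties remain. We must find the largest Schubert varieties without opposite pairs, which we do by hand. We must also show that the variety we started from was already a union of Schubert varieties, which is Theorem \ref{thm:rigid}.

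Several ingredients have a history. The linear nature of non-opposition is used in \cite{BDG}. Borel's theorem was applied to extremal problems by Draisma, Kraft and Kuttler \cite{DKK}, and to the original EKR-theorem by Woodroofe \cite{Woodroofe}. Bruhat ideals without opposite pairs are the slim thickenings of Kapovich, Leeb and Porti \cite{KLP}, and the related question of the smallest degree in which a product of two Schubert classes vanishes is treated in \cite{HLL}. Over $\mathbb C$ there is a theory of rigid Schubert classes, see for instance \cite{RT}. Our proof of rigidity instead borrows from the study of two-orbit varieties \cite{CF} and uses the count of torus-stable curves of Carrell and Peterson \cite{Carrell}. \\

The method has two limitations. The bound on $q$ is very large, since it comes from B\'ezout's theorem, and we prove rigidity only for simply laced diagrams.

\section{Generalities}

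Let $G$ be a simple, simply connected algebraic group over $\overline{\F}_q$ that is split over $\F_q$. Fix a split maximal torus $T$ in a rational Borel subgroup $B$, with Weyl group $W$, root system $\Phi$ and root subgroups $U_\alpha$. The simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$, for $i\in[n]:=\{1,\dots,n\}$, are numbered as in \cite{Bourbaki}. We write a root as its string of coefficients, and $\theta$ is the highest root. Let $w_0$ be the longest element of $W$, put $\nu=\ell(w_0)$, and let $*$ denote the diagram automorphism $-w_0$. For the Bruhat order we refer to \cite{BB}.

\subsection{Opposition and Schubert varieties}

The maximal flags of the building over $\F_q$ are the rational points of the $\nu$-dimensional variety $X=G/B$. Their number is $P_W(q)=\sum_{w\in W}q^{\ell(w)}$. Two points $gB$ and $hB$ of $X$ are \textbf{opposite} if $g^{-1}h\in Bw_0B$, and two flags of type $J=J^*$ are opposite if they extend to opposite maximal flags. A set without opposite pairs is an \textbf{EKR-set}, and we use this word over $\overline{\F}_q$ as well. The \textbf{blow-up} of a set of flags consists of all maximal flags that contain one of them. A set of flags is an EKR-set if and only if its blow-up is.

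For $u\in W$ let $\Omega_u$ be the union of the cells $BwB/B$ with $w\le uw_0$. This Schubert variety has codimension $\ell(u)$. It is stable under $s_j$ if and only if $j$ is not a left descent of $u$. It is a blow-up from type $J$ if and only if all right descents of $u$ lie in $J$.

\begin{lemma}\label{lem:opp}
The cell $BwB/B$ contains a point opposite to a point of $\Omega_u$ if and only if $u\le w$. In that case all points of the cell have this property.
\end{lemma}
\begin{proof}
The product $Bw^{-1}B\cdot Bw'B$ is a union of double cosets $Ba^{-1}bB$ with $a\le w$ and $b\le w'$. So an opposite pair yields $a\le w$ with $aw_0\le uw_0$, and then $u\le a\le w$. Conversely, if $u\le w$ then $ww_0B\in\Omega_u$. The last claim holds because $\Omega_u$ is $B$-stable.
\end{proof}

\begin{defin}
Two elements $u,v\in W$ are \textbf{compatible} if $u\not\le vw_0$, that is, if no point of $\Omega_u$ is opposite to a point of $\Omega_v$. An element is \textbf{slim} if it is compatible with itself. Let $c_J$ be the smallest length of a slim element with all right descents in $J$, and put $c=c_{[n]}$. A \textbf{clique} is a set $A$ of pairwise compatible slim elements of length $c$, and $\Omega_A=\bigcup_{u\in A}\Omega_u$.
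\end{defin}

\subsection{From EKR-sets to the Weyl group}

\begin{lemma}\label{lem:closure}
The blow-up of an EKR-set $C$ of rational flags of type $J$ lies in a closed EKR-set $\widehat C\subseteq X$ that is defined over $\F_q$ and is a blow-up from type $J$. For every $d$, the components of $\widehat C$ of dimension at most $d$ together have at most $2\,\nu!\,q^d$ rational points.
\end{lemma}
\begin{proof}
Write $D^\perp$ for the set of flags of type $J$ over $\overline{\F}_q$ that are opposite to no element of $D$. From $C\subseteq C^\perp$ we get $C\subseteq C^{\perp\perp}\subseteq C^\perp=C^{\perp\perp\perp}$. Hence $C^{\perp\perp}$ is an EKR-set, and we let $\widehat C$ be its blow-up.

The flags not opposite to a given one form the zero set of a section of the line bundle of weight $\sum_{j\in J}\omega_j$. So $\widehat C$ is a linear section of $X$ in the embedding of weight $\sum_{j\in[n]}\omega_j$, in which $X$ has degree $\nu!$. By B\'ezout's theorem \cite[Section 12.3]{Fulton}, the degrees of its components add up to at most $\nu!$. Finally, a projective algebraic set of pure dimension $d$ and degree $\delta$ has at most $\delta(q^d+\dots+q+1)$ rational points \cite{LR}.
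\end{proof}

The effective cycles on $X$ of given dimension and degree are the points of a Chow variety, which lies in the projective space of a $G$-module.

\begin{lemma}\label{lem:chow}
Let $Y\subseteq X$ be a closed EKR-set of pure codimension $e$, and let $Z$ be the closure of its $G$-orbit in the Chow variety. All cycles in $Z$ are rationally equivalent to $Y$ and are supported on EKR-sets. Exactly one of them is fixed by $B$. It has the form $\sum m_u\Omega_u$, where the $u$ are pairwise compatible slim elements of length $e$.
\end{lemma}
\begin{proof}
The variety $Z$ is the image of the orbit closure of $Y$ in the Hilbert scheme \cite[Section 5.4]{MFK}. The family over this closure is flat. So the class of its fibres is constant, as algebraic and rational equivalence agree on $X$. Flat maps are open and opposition is an open condition, so the fibres with an opposite pair form an open set. It misses the dense orbit and is therefore empty.

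By Borel's theorem $B$ has a fixed point in $Z$. A $B$-fixed cycle is a sum of Schubert varieties, and their classes form a basis of the Chow group. Hence the fixed point is unique.
\end{proof}

\begin{theorem}\label{thm:order}
For every $q$ and every non-empty type $J=J^*$, the blow-up of a largest EKR-set of flags of type $J$ has at least $q^{\nu-c_J}$ and at most $2\,\nu!\,q^{\nu-c_J}$ elements.
\end{theorem}
\begin{proof}
The lower bound comes from a suitable $\Omega_u$. Every component of $\widehat C$ is a blow-up from type $J$, so its class only involves $\Omega_u$ for which $u$ has all right descents in $J$. By Lemma \ref{lem:chow} its codimension is at least $c_J$.
\end{proof}

\subsection{Slim elements}\label{sec:slim}

From now on $\Phi$ is simply laced, and $(\alpha,\alpha)=2$ for all roots. Two roots are \textbf{neighbours} if their inner product is $1$. Roots that are pairwise neighbours are linearly independent.

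\begin{lemma}\label{lem:descents}
A slim element of length $c$ has a single left descent, and its right descents lie in $\{i,i^*\}$ for some $i$.
\end{lemma}
\begin{proof}
By Deodhar's criterion \cite[Section 2.6]{BB}, the relation $u\le uw_0$ already fails in the quotient by some maximal parabolic subgroup, and this holds on either side. On the left, the failure depends only on $u^{-1}\omega_j$ for some $j$. On the right, it depends only on $u\omega_i$ and $uw_0\omega_i=-u\omega_{i^*}$ for some $i$. By minimality, $u$ is the shortest element with these images.
\end{proof}

Let the right descents of $u$ lie in $\{i,i^*\}$ and put $x=\sum_{k\in\{i,i^*\}}\omega_k$. We call $(\alpha,x)$ the \textbf{level} of a root $\alpha$. The set $N=N(u)=\{\alpha>0 \mid u\alpha<0\}$ has $\ell(u)$ elements and determines $u$. Let $N_k$ be the number of its elements of level $k$. We use the following standard facts without further mention.

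\begin{itemize}
\item We have $N_0=0$, and $N$ is closed under subtracting positive roots of level $0$. If $j$ is the only left descent of $u$, then $N=\{\alpha\mid(\alpha,x)>0>(\alpha,y)\}$ with $y=u^{-1}\omega_j$.
\item If $\alpha,\beta\in N$ and $\alpha+\beta$ is a root, then $\alpha+\beta\in N$. If $\alpha,\beta>0$ and $\alpha+\beta\in N$, then $\alpha\in N$ or $\beta\in N$. A root of height $h$ has $h-1$ such \textbf{decompositions}, so $\ell(u)$ is at least the height of any root in $N$.
\item If $i=i^*$, the stabilizer $W_x$ is transitive on the roots of each positive level.
\end{itemize}

By the second fact, $N$ is a vertex cover of any graph whose edges are decompositions of roots in $N$. A vertex cover of a regular graph of positive valency contains at least half of the vertices. In a biregular bipartite graph with sides of different size, the smaller side is the unique smallest vertex cover.

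A \textbf{frame} is a set of pairwise orthogonal positive roots whose span contains $x$. The last condition says that the squares of their levels add up to $2(x,x)$.

\begin{lemma}\label{lem:frame}
If $u$ is slim, then $N$ meets every frame.
\end{lemma}
\begin{proof}
If the frame $\{\beta_1,\dots,\beta_r\}$ misses $N$, then $u<us_{\beta_1}<\dots<us_{\beta_1}\cdots s_{\beta_r}=:v$. Now $vx=-ux=uw_0x$, and $uw_0$ is the longest element of the coset $uw_0W_x$. Hence $u\le v\le uw_0$.
\end{proof}

\subsection{Rigidity}

Let $A$ be a non-empty clique and let $I=\{w\mid wB\in\Omega_A\}$. Let $K\subset[n]$ be the set of nodes that are not a left descent of an element of $A$, so that the parabolic subgroup $P_K=BW_KB$ is the stabilizer of $\Omega_A$. The \textbf{grade} of a root is the sum of its coefficients outside $K$. We call $A$ \textbf{rigid} if it has the following three properties.

\begin{itemize}
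\item[(R1)] If $\sigma\in W$ and $W_Kuw_0\subseteq\sigma I$ for all $u\in A$, then the coset $\sigma W_K$ contains the identity or a reflection.
\item[(R2)] If distinct $u,v\in A$ have the same left descent $j$, then some point of $\Omega_u$ is opposite to a point of $s_j\Omega_v$.
\item[(R3)] Either (a) every root of grade $2$ is a sum of two roots of grade $1$ in more than $n$ ways, or (b) every $u\in A$ is the shortest element of $W$ mapping $\theta$ to $-\alpha_j$, where $j$ is its left descent.
\end{itemize}

\begin{theorem}\label{thm:rigid}
Let $Y\subseteq X$ be a closed EKR-set of pure codimension $c$, and let $A$ be the clique that Lemma \ref{lem:chow} attaches to it. If $A$ is rigid, then $Y=g\Omega_A$ for some $g\in G$.
\end{theorem}

We need one lemma on equivariant Chow groups \cite{EG}. Let $S\subset T$ be a subtorus of codimension one. The component of the fixed locus $X^S$ through $wB$ is a point, unless some root $\gamma$ is trivial on $S$. In that case it is a projective line joining $wB$ and $s_\gamma wB$.

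\begin{lemma}\label{lem:fixed}
Let $Y_0=\sum_{u\in A}m_u\Omega_u$ with all $m_u>0$. Let $w\in W_Kuw_0$ for some $u\in A$, and let $F$ be the component of $X^S$ through $p=wB$. Then every $S$-stable cycle with the same $S$-equivariant class as $Y_0$ meets $F$.
\end{lemma}
\begin{proof}
It suffices to show that the class of $Y_0$ has non-zero restriction to $F$. The point $p$ lies in the open $P_K$-orbit of $\Omega_u$ and on no other component, so $\Omega_A$ is smooth at $p$. Hence the $T$-equivariant class of $Y_0$ restricts at $p$ to $m_u$ times the product of the weights of the normal space.

If $F\subseteq\Omega_A$, none of these weights is trivial on $S$ and we are done. Otherwise $F$ is a line, and $F\cap\Omega_A=\{p\}$ because $\Omega_A$ is $B$-stable. Exactly one normal weight is then trivial on $S$, namely that of $F$. The class restricts on $F$ to $m_u[p]$ times the product of the other weights, which is non-zero for $S$.
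\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $z_0$ be the $B$-fixed point of $Z$, so that $Z_0=Gz_0$ is the only closed orbit in $Z$. Suppose that $Z\ne Z_0$. Then there is an orbit $\cO\ne Z_0$ with closure $\cO\cup Z_0$.

A $T$-fixed point of $Z$ is a line in a $G$-module and so has a weight. The weight $\lambda$ of $z_0$ is dominant with stabilizer $W_K$, and the $T$-fixed points of $Z_0$ are the points $\sigma z_0$, of weight $\sigma\lambda$. Let $z$ be $T$-fixed of weight $\mu$. If $U_\gamma$ fixes $z$, then $(\mu,\gamma)\ge0$, with equality only if $U_{-\gamma}$ fixes $z$ too. Otherwise the curve $U_\gamma z$ has a $T$-fixed limit point of weight $\mu+t\gamma$ with $t>0$. Repeating this with positive roots ends at $z_0$, so $\lambda-\mu$ is a non-negative combination of simple roots.

We use two general facts. If $M$ is the centralizer of a subtorus $S$, then the $M$-orbits in $\cO^S$ are open in $\cO^S$, as one sees on tangent spaces, and hence closed in $\cO$. The boundary of an affine variety in a projective closure has pure codimension one, and it is connected if the dimension is at least two \cite[Chapter II]{Hartshorne}.

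\medskip\noindent\emph{Step 1: a subtorus $S$ of codimension one fixes a point of $\cO$.}
Take a generic dominant cocharacter and its top eigenspace in the span of $\cO$. A point of $\overline\cO$ in this eigenspace is $B$-fixed and so equals $z_0$. Thus $z_0$ has an affine $T$-stable neighbourhood in $\overline\cO$ that is contracted onto $z_0$. Suppose that only $r$ curves through $z_0$ in it are $T$-stable. For each of them choose a $T$-eigenfunction that vanishes at $z_0$ but not on the curve. The common zero set contains no $T$-stable curve, so it is $\{z_0\}$ and $r\ge\dim\cO$. Only $\dim Z_0$ such curves lie in $Z_0$, so one of them meets $\cO$.

\medskip\noindent\emph{Step 2: $T$ fixes a point of $\cO$.}
Suppose not. For every $z\in\cO^S$ the curve $Tz$ then has two limit points in $Z_0$, whose weights differ by a non-zero character that is trivial on $S$.

First assume that no root is trivial on $S$. After translating by $W$, the limit points are $z_0$ and $\sigma z_0$. They have the same $S$-equivariant class, so $W_Kuw_0\subseteq\sigma I$ for all $u\in A$ by Lemma \ref{lem:fixed}. By (R1), $\sigma\lambda-\lambda$ is a multiple of a root, a contradiction.

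Now let the root $\gamma$ be trivial on $S$, and let $M$ be the centralizer of $S$. The boundary of $Mz$ lies in $Z_0^S$, which has dimension at most one. So $Mz$ is not an affine threefold, and the stabilizer of $z$ in $M/S$ is infinite. It contains no non-trivial torus, so we may assume that $U_\gamma$ fixes $z$. Then $U_\gamma$ fixes both limit points, so both weights have non-negative inner product with $\gamma$. But they have equal length and differ by a non-zero multiple of $\gamma$, so $s_\gamma$ exchanges them. This is impossible.

\medskip\noindent\emph{Step 3: the roots that move a fixed point.}
Let $z\in\cO$ be $T$-fixed of weight $\mu$. Let $\Gamma$ be the set of roots $\gamma$ for which neither $U_\gamma$ nor $U_{-\gamma}$ fixes $z$. For a Levi subgroup $M\supseteq T$ with root system $\Phi_M$, choose a Borel subgroup $B_M$ of $M$ that contains a Borel subgroup through $T$ of the stabilizer of $z$ in $M$. Then $B_Mz$ is affine of dimension $|\Gamma\cap\Phi_M|/2$. It is closed in $Mz$ and hence in $\cO$.

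The case $M=G$ shows that $\Gamma\neq\emptyset$. The case of rank one shows that for $\gamma\in\Gamma$ the limit points of $U_{\pm\gamma}z$ lie in $Z_0$. So $\mu$ is an interior point of a segment $[\lambda',s_\gamma\lambda']$ with $\lambda'\in W\lambda$. Fix $\gamma\in\Gamma$. After translating by $W$ we may assume that $U_\gamma z$ has limit $z_0$, so that $\lambda=\mu+t\gamma$ with $t>0$, and $\gamma$ has positive grade. We claim the following.

\begin{itemize}
\item[(i)] No two roots in $\Gamma$ are orthogonal.
\item[(ii)] If $\gamma=\alpha+\beta$ with roots $\alpha,\beta$ of positive grade, then one of $\alpha,\beta$ lies in $\Gamma$, and the reflection in the other one fixes $\mu$ and $z$.
\end{itemize}

Let $M$ have rank two. If $\Phi_M\subseteq\Gamma$, then $Mz$ is affine of dimension $|\Phi_M|\ge4$, while its boundary has dimension at most $|\Phi_M|/2$. This is impossible, and (i) follows.

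For (ii), let $\Phi_M=\{\pm\alpha,\pm\beta,\pm\gamma\}$. If $B_Mz$ were a curve, its limit point, of weight $\lambda$ or $s_\gamma\lambda$, would be $B_M$-fixed. Up to a common sign, the roots of $B_M$ would then be $\alpha,\beta,\gamma$. The first two root subgroups would fix $z$, and so would their commutator, against $\gamma\in\Gamma$. Hence $B_Mz$ is a surface, say with $\alpha\in\Gamma$ and $\beta\notin\Gamma$. Its boundary is connected and therefore lies in $Mz_0$. Thus $\mu$ is an interior point of the hexagon with vertices $W_M\lambda$, and it lies on the diagonals parallel to $\gamma$ and to $\alpha$. The reflection $s_\beta$ exchanges these two diagonals, so it fixes $\mu$. As $\beta\notin\Gamma$, both $U_\beta$ and $U_{-\beta}$ fix $z$. This proves (ii).

\medskip\noindent\emph{Step 4: $\gamma$ has grade one.}
Every root of grade at least two is a sum of two roots of positive grade. Suppose that $\gamma$ has grade at least three. Decomposing twice, we find $\gamma=\beta_1+\beta_2+\beta_3$, where the $\beta_k$ have positive grade and form, in this order, a base of type $A_3$. By (ii), $\Gamma$ contains one of $\beta_1,\beta_2+\beta_3$ and one of $\beta_1+\beta_2,\beta_3$. By (i) and symmetry we may assume that these are $\beta_1$ and $\beta_1+\beta_2$. Then $\mu$ is orthogonal to $\beta_2+\beta_3$ and to $\beta_3$. As $(\gamma,\beta_2)=0$, we obtain $(\lambda,\beta_2)=0$, a contradiction.

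Suppose that $\gamma$ has grade two. In case (R3)(a), the set $\Gamma$ contains one summand from each of more than $n$ decompositions of $\gamma$. Summands from different decompositions have inner product $0$ or $1$. By (i) these roots are therefore pairwise neighbours, which is impossible.

In case (R3)(b), the class of $z$ is pulled back from $G/P$, where $P$ is the normalizer of $U_\theta$. So the image of the support of $z$ has codimension at least $c$ in $G/P$, and the support is a union of fibres. Hence the set $R$ of all roots $w\theta$ with $wB$ in the support of $z$ satisfies $R\cap-R=\emptyset$. Write $\gamma=\alpha+\beta$ as in (ii), with $s_\beta R=R$. Then $\pm\beta\notin R$. The roots of grade one are the roots $w\theta$ with $w\in W_Kuw_0$ and $u\in A$. We apply Lemma \ref{lem:fixed} to the subtorus that centralizes $U_\gamma$, and find that $R$ meets both $\{\alpha,s_\gamma\alpha\}=\{\alpha,-\beta\}$ and $\{\beta,s_\gamma\beta\}=\{\beta,-\alpha\}$. Thus $\pm\alpha\in R$, a contradiction.

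\medskip\noindent\emph{Step 5: conclusion.}
After translating by $W_K$ we have $\gamma=\alpha_j$. Every $U_\delta$ with $\delta>0$ and $\delta\ne\alpha_j$ fixes $z$, since no fixed point has weight $\lambda-t\alpha_j+t'\delta$ with $t'>0$. An irreducible closed subset of $X$ that is stable under $T$ and these $U_\delta$ is a Schubert variety or the image of one under $s_j$. As $\alpha_j\in\Gamma$, the cycle $z$ has components $\Omega_u$ and $s_j\Omega_v$, where $u,v\in A$ both have left descent $j$. Since $z$ is supported on an EKR-set, (R2) gives $u=v$.

The translates of $\Omega_u$ under $\langle U_{\pm\alpha_j}\rangle$ are permuted $2$-transitively, and their union is $\Omega_{s_ju}$. So this union is an EKR-set. Then $s_ju$ is slim of length $c-1$, which is the final contradiction.
\end{proof}

\subsection{The resulting recipe}

\begin{cor}\label{cor:recipe}
Suppose that all non-empty cliques are rigid, and put $d=\nu-c$. Let $C$ be the blow-up of an EKR-set of rational flags of type $J$. Up to the action of $G(\F_q)$, there is a possibly empty clique $A$, with all right descents in $J$, for which the following holds.
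\begin{enumerate}
\item At most $2\,\nu!\,q^{d-1}$ elements of $C$ lie outside $\Omega_A$.
\item The set $C$ misses every cell $BwB/B$ with $w\ge u$ for some $u\in A$.
\item If $q>3\,\nu!$ and $|C|\ge mq^d$ for an integer $m$, then $|A|\ge m$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Y$ be the union of the $d$-dimensional components of $\widehat C$. By Theorem \ref{thm:rigid} it is a translate of some $\Omega_A$. Its stabilizer is a parabolic subgroup defined over $\F_q$, so we may assume that $Y=\Omega_A$. The first two claims now follow from Lemmas \ref{lem:closure} and \ref{lem:opp}. For the third, note that $|C|\le|A|q^d+(|W|-|A|+2\,\nu!)q^{d-1}$, and that the bracket is less than $q$.
\end{proof}

For a given group, there are thus three things to do: find the slim elements of length $c$, determine the cliques, and verify that they are rigid.

\section{Applying the recipe}

By the classification of Tits \cite{Tits}, every finite thick building of type $E_n$ belongs to a group $G$ as above.

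\subsection{The buildings with Weyl group $E_6$}

The \textbf{depth} of a weight $\xi\in W\omega_1$ is the height of $\omega_1-\xi$. The numbers of weights of depth $0,1,\dots,16$ are
\[1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1.\]
The element $w_0$ replaces depth $t$ by depth $16-t$ and fixes the three weights of depth $8$. Let $p$ be the vertex of type $1$ fixed by $B$. Its residue has type $D_5$. We call $w^{-1}\omega_1$ the \textbf{position} with respect to $p$ of the flags in $BwB/B$. There are $q^tP_{D_5}(q)$ maximal flags in each position of depth $t$.

\subsubsection{The upper bound}

\begin{theorem}\label{thm:E6}
If $q>3\cdot36!$ and $C$ is an EKR-set of maximal flags in $E_6(q)$, then
\[|C|\le P_{D_5}(q)\left((1+q+q^2+q^3)(1+2q^4)+\frac{3q^8}{1+q^4}\right).\]
\end{theorem}

Consider the following elements of length $9$:
\[a=s_1s_3s_4s_2s_5s_4s_6s_3s_1,\quad b=s_1s_3s_4s_2s_5s_4s_6s_3s_5,\quad r=s_2s_4s_3s_5s_4s_2s_1s_3s_4.\]
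The first two are the shortest elements in the two positions of depth $9$. So $\Omega_a\cup\Omega_b$ consists of the flags in a position of depth at most $7$, and $a,b$ are slim and compatible. The third is the shortest element with $r^{-1}\theta=\alpha_5+\alpha_6$.

\begin{lemma}\label{lem:E6slim}
We have $c=9$, and every slim element of length $9$ is one of $a,b,r,a^*,b^*,r^*$.
\end{lemma}
\begin{proof}
Let $u$ be slim of length $c\le9$, with $x$ as in Section \ref{sec:slim}. We show that $c=9$ and that there are at most four candidates for $u$ besides $r$ and $r^*$. These must then be $a,b,a^*,b^*$.

\emph{Case $x=\omega_2$.} Here $\{\theta\}$ is a frame and $\theta$ has height $11$, so this case does not occur.

\emph{Case $x=\omega_4$.} The two roots $\gamma_1=\theta$ and $\gamma_2=\theta-\alpha_2$ of level $3$ are too high to lie in $N$. The roots $\beta$ of level $2$ form a $3\times3$ grid. The roots $\gamma_1-\beta$ and $\gamma_2-\beta$ form two more copies of this grid. A transversal of the first grid is a frame, and a transversal of the other two becomes one after adding $\gamma_2$ or $\gamma_1$ respectively. So $N$ consists of exactly one row or column from each grid. If $\gamma_1-\beta\in N$ then $\gamma_2-\beta\in N$, and $\beta$ and $\gamma_2-\beta$ are never both in $N$. Hence the three lines are parallel. Each is the lowest of its direction, which gives $u\in\{r,r^*\}$.

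\emph{Case $x=\omega_1+\omega_6$.} The roots of level $0$ form a $D_4$. The eight roots of level $2$ restrict to its weights $\pm e_k$, and each opposite pair is a frame. After changing signs, $N$ contains the four roots that restrict to $-e_1,\dots,-e_4$. The roots of level $1$ restrict to $\frac12(\pm1,\pm1,\pm1,\pm1)$, and we label them by their sets of plus signs. The decompositions of our four roots are the pairs of disjoint sets of total size $3$. The unique smallest vertex cover of this graph consists of $\emptyset$ and the four singletons. So $\ell(u)=9$, and $u$ is determined by its four roots of level $2$. These form a lower ideal, which leaves two candidates.

\emph{Case $x=\omega_3+\omega_5$.} The roots $112221$, $011211$ and $111210$ form a frame.

Suppose that $112221\in N$. This root has height $9$, so $\ell(u)=9$ and $u$ maps it to some $-\alpha_k$. Then $us_4s_2$ is the shortest element mapping $\theta$ to $-\alpha_k$, so $k$ determines $u$. Put $f=s_2s_3s_5$ and $g=s_1s_4s_6$. Since $gs_3s_5$ maps $112221$ to $011110$, we have $u\le v:=fgfgf$ if $2\le k\le5$. As $w_0=(fg)^6$, we get $v\le gfgfgfg=vw_0\le uw_0$, and $u$ is not slim. This leaves the two candidates $k=1,6$.

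Otherwise we may assume by symmetry that $011211\in N$. Consider the $D_5$ on the nodes $2,\dots,6$, with longest element $w_1$. Its six roots of level $2$ lie in $N$. Their decompositions form a biregular bipartite graph with sides of size $3$ and $6$. So $N$ consists of these six roots and the smaller side, which means that $u=(s_4s_3s_5s_6)(s_4s_2s_5s_4s_3)$. The product $uw_0=(uw_1)(w_1w_0)$ is reduced. Here $uw_1$ is $s_2$ times the longest element of $\langle s_3,\dots,s_6\rangle$, and $w_1w_0$ has a reduced word beginning with $s_1s_3s_4s_2s_5s_4s_3$. Hence $u\le uw_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:E6rigid}
Every clique is contained in one of $\{a,b\}$, $\{a^*,b^*\}$, $\{r\}$, $\{r^*\}$, and all non-empty cliques are rigid.
\end{lemma}
\begin{proof}
For $v\in\{a^*,b^*,r,r^*\}$ the words above show that $v^{-1}\omega_1$ has depth at most $3$. So $vw_0$ has a position of depth at least $13$. There is only one weight of depth $13$, whence $a,b\le vw_0$. Moreover $(r^*w_0)^{-1}\theta=-r^{-1}\theta<0$, so $r\le r^*w_0$. The first claim follows by symmetry.

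Let $A\subseteq\{a,b\}$. There are no roots of grade $2$. If $\sigma$ violates (R1), then $\sigma\omega_1-\omega_1$ is neither zero nor a root. For a weight $\xi$ of depth $7$, the hypothesis of (R1) then says that all ten weights in this relation to $\xi$ have depth at most $7$. But two of them add up to $-\xi$, and the three depths then have sum $24$. For (R2), let $\xi$ be the weight of depth $2$, so that $\xi-\theta$ is the weight of depth $13$. Choose $w$ with $w^{-1}\omega_1=\xi$ and $w^{-1}s_1\omega_1=\xi-\theta$. Then $wB$ and $s_1ww_0B$ have positions of depth $2$ and $3$, so they lie in $\Omega_a\cap\Omega_b$.

Let $A=\{r\}$. The only root of grade $2$ is $\theta$, which has ten decompositions, and (R2) is void. If $\sigma$ violates (R1), then $t=(\sigma\theta,\theta)$ is $0$ or $-1$. The hypothesis of (R1) implies that every root having inner product $t$ with $(rw_0)^{-1}\theta=-\alpha_1-\alpha_3$ is at least $-\alpha_1-\alpha_3$ in the dominance order. The roots $-\alpha_2$ and $-\alpha_4$ show that this is false.
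\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E6}]
The stated bound exceeds $2q^{27}$, so we may assume that $|C|\ge2q^{27}$. By Corollary \ref{cor:recipe}, up to $G(\F_q)$ and duality, all flags of $C$ have a position of depth at most $8$.

By Lemma \ref{lem:opp}, two such flags can be opposite only if they have the same position, of depth $8$. Let $w$ be the shortest element in this position, and $w_1$ the longest element of the Weyl group of the residue of $p$. Then $w_0=w^{-1}w_1w$, and this product is reduced because $36=8+20+8$. So the two flags are opposite if and only if their projections to the residue are opposite. Every maximal flag of the residue is the projection of $q^8$ flags in the given position. By \cite[Section 3.3]{DMM}, the largest EKR-sets of maximal flags in $D_5(q)$ have exactly $P_{D_5}(q)/(1+q^4)$ elements. Summing over the positions gives the bound.
\end{proof}

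\subsubsection{Reaching the upper bound}

The last paragraph of the proof holds for all $q$ and also identifies the case of equality.

\begin{theorem}\label{thm:E6eq}
Let $p$ be a vertex of type $1$, and let $C_1,C_2,C_3$ be largest EKR-sets of maximal flags in its residue. Take all maximal flags in a position of depth at most $7$, and for $k=1,2,3$ those in the $k$-th position of depth $8$ whose projection lies in $C_k$. This is an EKR-set of the size given in Theorem \ref{thm:E6}. If $q>3\cdot36!$, then every EKR-set of this size is of this form or is dual to a set of this form.
\end{theorem}

For $C_k$ one can take the flags whose point lies in a fixed generator of the hyperbolic quadric \cite{DMM}.

\subsection{The buildings with Weyl group $E_7$}

We call the vertices of type $7$ points. In their collinearity graph, opposite points have distance $3$. So the maximal flags whose point is equal or collinear to a fixed point $p$ form an EKR-set $C(p)$. It is a Schubert variety of codimension $27-17=10$, say $\Omega_{u_0}$.

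\subsubsection{The upper bound}

\begin{theorem}\label{thm:E7}
If $q>3\cdot63!$ and $C$ is an EKR-set of maximal flags in $E_7(q)$, then
\[|C|\le P_{E_6}(q)\left(1+q(q^8+q^4+1)\frac{q^9-1}{q-1}\right).\]
\end{theorem}

We prove slightly more about slim elements than is needed here, for use in type $E_8$.

\begin{lemma}\label{lem:E7slim}
Let $u$ be slim with $i$ as its only right descent. Then $u=u_0$ or $\ell(u)\ge11$. If $i=3$, then $\ell(u)\ge15$. In particular $c=10$.
\end{lemma}
\begin{proof}
For $i=1$ the frame $\{\theta\}$ gives $\ell(u)\ge17$. For $i=6$ the frame $\{1223221,1123321\}$ gives $\ell(u)\ge13$. For $i=7$ we have the frame $\{0112221,1122111,1112211\}$. Its elements generate lower ideals of size $10$, $12$ and $13$ among the roots of level $1$. So $\ell(u)\ge10$, and equality determines $u$.

For the other $i$ we use the seven pairwise orthogonal roots $\theta$, $0112221$, $0112100$, $\alpha_2$, $\alpha_3$, $\alpha_5$, $\alpha_7$.
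\begin{center}
\begin{tabular}{c|c|c|c}
$i$ & roots of level $1,2,\dots$ & least height in top level & levels in the frame\\ \hline
2 & 35, 7 & 11 & 2, 1, 1, 1\\
3 & 30, 15, 2 & 16 & 3, 1, 1, 1\\
4 & 24, 18, 8, 3 & 15 & 4, 2, 2\\
5 & 30, 15, 5 & 13 & 3, 2, 1, 1
\end{tabular}
\end{center}
By the third column we may assume that $N$ misses the top level. Now average Lemma \ref{lem:frame} over the $W_x$-images of the frame. For $i=2$ we find $N_1\ge12$, and for $i=5$ we find $N_1+N_2\ge15$. For $i=4$ we find $N_2\ge9$, and the decompositions of one root of level $2$ give $N_1\ge4$. For $i=3$ we find $N_1\ge10$, and the frame $\{1122100,1122221,1224321\}$ gives $N_2\ge5$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E7}]
The only non-empty clique is $\{u_0\}$. There are no roots of grade $2$, and (R2) is void. The ideal $I$ consists of the $w$ with $(w\omega_7,\omega_7)\ge\frac12$. For $w\in W_Ku_0w_0$, the weights $w\omega_7$ are the $27$ weights with inner product $\frac12$ with $\omega_7$, and their sum is $9\omega_7$. So the hypothesis of (R1) gives $9(\omega_7,\sigma\omega_7)\ge\frac{27}2$, that is, $\sigma\in W_K$. Hence the clique is rigid.

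If $w\notin I$ then $ww_0\in I$, so $w\ge u_0$. By Corollary \ref{cor:recipe}, an EKR-set with at least $q^{53}$ elements is therefore contained in some $C(p)$. The stated bound is $|C(p)|$.
\end{proof}

\subsubsection{Reaching the upper bound}

Using the first two parts of Corollary \ref{cor:recipe}, the same proof gives a stability result.

\begin{theorem}\label{thm:E7eq}
Every EKR-set of more than $2\cdot63!\,q^{52}$ maximal flags in $E_7(q)$ is contained in a set $C(p)$. In particular, the sets $C(p)$ are exactly the EKR-sets that attain the bound in Theorem \ref{thm:E7}.
\end{theorem}

Since $C(p)$ is a blow-up from type $\{7\}$, this also solves the problem for every type $J$ with $7\in J$.

\subsection{The buildings with Weyl group $E_8$}

For $j\in[8]$ let $u_j$ be the shortest element of $W$ with $u_j\theta=-\alpha_j$. It has length $29$, left descent $j$ and right descent $8$. The union of the $\Omega_{u_j}$ consists of the cells with $w\theta>0$, so the $u_j$ are slim and pairwise compatible. As $w_0=-1$, inversion preserves compatibility, and the same holds for the $u_j^{-1}$.

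\subsubsection{The upper bound}

\begin{theorem}\label{thm:E8}
If $q>3\cdot120!$ and $C$ is an EKR-set of maximal flags in $E_8(q)$, then
\[|C|\le P_{E_7}(q)\sum_{\alpha>0}q^{29-\operatorname{ht}\alpha}=P_{E_7}(q)\sum_{e}\frac{q^{29}-q^{29-e}}{q-1},\]
where $e$ runs over the exponents $1,7,11,13,17,19,23,29$.
\end{theorem}

Most of the work goes into the following statement about the Weyl group.

\begin{prop}\label{prop:E8slim}
We have $c=29$, and the slim elements of length $29$ are the $u_j$ and their inverses.
\end{prop}

Until this is proved, $u$ is a slim element of length $c\le29$ with right descent $i$ and left descent $j$, and $x=\omega_i$, $y=u^{-1}\omega_j$. A \textbf{top root} is a root of the highest level.

\begin{lemma}\label{lem:perp}
If $\gamma$ is a root with $\pm\gamma\notin N$, then $|N\cap\gamma^\perp|\ge10$. If $\gamma$ is moreover a top root, then $|N\cap\gamma^\perp|$ is at least $11$ for $i=2$ and at least $15$ for $i=3$.
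\end{lemma}
\begin{proof}
The roots in $\gamma^\perp$ form an $E_7$, with Weyl group $W'$ and longest element $w_0'$. Write $u=u''u'$, where $u'\in W'$ and $u''$ keeps the positive roots of $\gamma^\perp$ positive. The inversion set of $u'$ is $N\cap\gamma^\perp$. An increasing chain of reflections from $u'$ to $u'w_0'$ in $W'$ would give $u\le uw_0'<uw_0's_\gamma=uw_0$. So $u'$ is slim, and Lemma \ref{lem:E7slim} applies. A top root is $W_x$-conjugate to $\theta$, so in that case $x$ projects to the $i$-th fundamental weight of $\gamma^\perp$.
\end{proof}

\begin{lemma}\label{lem:type1}
If $i=1$, then $u=u_1^{-1}$.
\end{lemma}
\begin{proof}
Take coordinates with $x=2e_1$ and $y_2\ge\dots\ge y_7\ge|y_8|$, and change the sign of $e_8$ if $y_8<0$. The frames $\{e_1\pm e_k\}$ show that $e_1-e_k\in N$ for $k=2,\dots,8$. Label the roots $\frac12(1,\pm1,\dots,\pm1)$ of level $1$ by their sets of plus signs in the last seven places. These sets have a fixed parity, and the decompositions of the $e_1-e_k$ are the pairs of disjoint sets of total size $6$.

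If the parity is odd, a vertex cover has at least $7+18$ elements, so $\ell(u)\ge32$. If it is even, then $\emptyset$ lies in $N$ because $y_1<y_2$. Covering the pairs of sizes $2$ and $4$ takes $21$ more roots, with equality only for the $2$-sets. So $\ell(u)=29$ and $N$ is uniquely determined. Hence $u=u_1^{-1}$.
\end{proof}

\begin{lemma}\label{lem:top}
If $2\le i\le7$, then $N$ contains a top root.
\end{lemma}
\begin{proof}
We assume that it does not and show that $\ell(u)\ge30$.

\emph{Case $i=7$.} The roots $\theta$, $\theta-\alpha_8$ and $\alpha_8$ are not in $N$. A root orthogonal to two of them has level $0$. So Lemma \ref{lem:perp} gives three disjoint sets of ten roots in $N$.

\emph{Case $i=6$.} Take coordinates with $x=2(e_1+e_2+e_3)$ and $y_4,\dots,y_8\ge0$. For $\{a,a',a''\}=[3]$ and $b\ge4$, the frame $\{e_{a'}+e_{a''},e_a\pm e_b\}$ shows that $e_a-e_b\in N$. So $N_2\ge15$. Label a root of level $1$ by the place of its minus sign in $[3]$ and by its set of plus signs in $\{4,\dots,8\}$, which has a fixed parity. Two such roots add up to some $e_a-e_b$ if the places differ and the sets are disjoint of total size $4$. For even parity this gives a regular graph on $30$ vertices. For odd parity it gives a biregular graph with sides of size $15$ and $30$. So $N_1\ge15$.

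\medskip
In the remaining cases $W_x$ is a product of symmetric groups. A root of level $k>0$ is a tuple of multisets, each spread as evenly as possible over its ground set, as follows.
\begin{center}
\begin{tabular}{c|l|c}
$i$ & multisets & $2(x,x)$\\ \hline
2 & $3k$ elements of $[8]$ & 16\\
3 & $2k$ elements of $[7]$, $k$ elements of $[2]$ & 28\\
4 & $k$ elements of each of $[5]$, $[3]$, $[2]$ & 60\\
5 & $k$ elements of $[4]$, $2k$ elements of $[5]$ & 40
\end{tabular}
\end{center}
Roots add as multisets. The inner product of roots of levels $k$ and $k'$ is the sum of the dot products of their multiplicity vectors, minus $kk'$. We number the ground sets so that $N$ is closed under replacing an element by a smaller one. Let $\tau$ be the top root whose first multiset contains $1$ twice. It is orthogonal to all roots of positive level whose first multiset avoids $1$.

\emph{Case $i=2$.} Take the frame $\{\tau,234568,278,367,457\}$. The three triples generate lower ideals of size $36$, $31$ and $30$. If $234568\in N$, then $N_2\ge13$ and all $6$-subsets of $[7]$ lie in $N$. Disjointness is a regular graph on the $35$ triples of $[7]$, so $N_1\ge18$.

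\emph{Case $i=3$.} A root of level $2$ is given by its $4$-set. Take the frame $\{\tau,3456,2457,2367\}$. If $3456\in N$, then all $15$ four-subsets of $[6]$ lie in $N$. Their decompositions form a regular graph on $30$ vertices, so $N_1\ge15$. Otherwise $N_2\ge22$ and all $4$-subsets of $[5]$ lie in $N$, which gives $N_1\ge10$.

\emph{Case $i=4$.} We write the roots of levels $1$ to $5$ as
\[(a;t;\epsilon),\quad(ab;\bar t),\quad(abc;\epsilon),\quad(abcd;t),\quad(\bar t;\epsilon).\]
Here $t\in[3]$ and $\epsilon\in[2]$ mark an element of larger multiplicity than the others, and $\bar t$ marks one of smaller multiplicity. Put $\epsilon'=3-\epsilon$. For each $t$ we have the frame
\[\mathcal F_t=\{\tau,(2345;t),(25;\bar t),(34;\bar t)\}.\]

If $(25;\bar1)$ or $(34;\bar1)$ lies in $N$, then $N_2\ge18$, and all $(14;\bar t)$ and $(23;\bar t)$ lie in $N$. Their decompositions form a regular graph on $24$ vertices, so $N_1\ge12$.

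We may therefore assume that all five roots $(abcd;1)$ lie in $N$. Let $T_1,\dots,T_5$ be the triples $345,145,245,235,234$. Then $N$ meets each of the ten disjoint pairs $\{(a;1;\epsilon),(T_a;\epsilon')\}$. If $(2345;2)\in N$, then $N_4\ge10$, and the decompositions $(abcd;1)=(ab;\bar2)+(cd;\bar3)$ give $N_2\ge10$, so we are done. Otherwise $\mathcal F_2$ gives $N_2\ge12$, and we have found $5+10+12=27$ roots in $N$. For $\epsilon=1,2$ take the frame
\[\{(\bar2;\epsilon),(1345;2),(125;\epsilon'),(234;\epsilon'),(2;2;\epsilon)\}.\]
If $(1345;2)\in N$, we gain four roots of level $4$. Otherwise, for each $\epsilon$ the set $N$ contains one of the pairs
\[\{(\bar2;\epsilon),(\bar3;\epsilon)\},\quad\{(123;\epsilon'),(124;\epsilon')\},\quad\{(1;2;\epsilon),(2;2;\epsilon)\},\]
and again we gain four roots.

\emph{Case $i=5$.} We write the roots of levels $1$ to $4$ as $(a;st)$, $(ab;\bar t)$, $(abc;t)$ and $[rst]$. Here $\bar t$ is the missing element of $[5]$, and in the last two cases the repeated elements of $[5]$ are shown. Let $m_t$ be the number of roots $(ab;\bar t)$ in $N$, so that $m_1\le\dots\le m_5$. For $\{a,b,c,d\}=[4]$ we have the frames $\{[125],[134],(ab;\bar1),(cd;\bar1)\}$ and $\{[125],[234],(ab;\bar2),(cd;\bar2)\}$. They show that
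\begin{align}
&m_1\ge3\ \text{ or }\ N_4\ge3,\label{eq:five1}\\
&m_2\ge3\ \text{ or }\ [125]\in N\ \text{ or }\ [234]\in N.\label{eq:five2}
\end{align}
A root of level $4$ has six decompositions into roots of level $2$, and each of those has six decompositions. So \eqref{eq:five1} gives $N_2\ge6$ and $N_1\ge6$.

First let $(234;1)\notin N$. For $\{a,b,c\}=\{2,3,4\}$ take the frame
\[\{\tau,(234;1),(bc;\bar1),(a;25),(a;34)\}.\]
With $a=4$ we get $N_1\ge24$ or $N_2\ge15$. With $a=3$ we get $N_1\ge18$ or $N_2\ge25$. In all cases $N_1+N_2\ge30$.

Now let $(234;1)\in N$, so that all four roots $(abc;1)$ lie in $N$. For $t\ge2$ let $p_t$ be the number of roots $(a;1t)$ in $N$, and put $f_t=p_t+m_t$. The decompositions $(abc;1)=(a;1t)+(bc;\bar t)$ show that $p_t=4$ or $f_t\ge6$. So $f_t\ge4$ always, and $f_t\ge6$ if $m_t\ge2$. We go through the alternatives in \eqref{eq:five2}.
\begin{itemize}
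\item If $m_2\ge3$, then $\ell(u)\ge4+24+3$ by \eqref{eq:five1}.
\item If $[234]\in N$, its twelve decompositions into levels $1$ and $3$ involve none of the roots counted so far. So $\ell(u)\ge4+16+12$.
\item If $[125]\in N$, then $N_4\ge3$. From $[125]=(ab;\bar3)+(cd;\bar4)$ we get $m_3+m_4\ge6$. Hence $f_4\ge6$ and $f_3+m_5\ge9$. From $[125]=(a;15)+(bcd;2)$ we get at least $4-p_5$ roots $(bcd;2)$ in $N$. So $\ell(u)\ge4+3+f_2+f_4+(f_3+m_5)+4\ge30$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:both}
The descents $i$ and $j$ do not both lie in $\{2,\dots,7\}$.
\end{lemma}
\begin{proof}
Suppose that they do. Put $f(\alpha)=(\alpha,x)$ and $g(\alpha)=-(\alpha,y)$, with maxima $m$ and $m'$ on $\Phi$. Then $N$ is the set of roots on which $f$ and $g$ are both positive, and passing to $u^{-1}$ exchanges the roles of $f$ and $g$. For $i=2,\dots,7$ there are $8,7,5,4,3,2$ top roots. They are pairwise neighbours and their sum is $\kappa x$, where $\kappa=3,2,1,1,1,1$. By Lemma \ref{lem:top} there are $\beta,\beta'\in N$ with $f(\beta)=m$ and $g(\beta')=m'$.

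The $56$ neighbours of $\beta$ form $28$ pairs with sum $\beta$, and $f\ge0$ on all of them. In at least $21$ pairs $f$ is positive on both roots, and each such pair meets $N$. The same holds for $\beta'$ and $g$. If some root of $N$ maximized both $f$ and $g$, these two counts would add up to $\ell(u)\ge42$. So no root does. Now $\beta\ne\beta'$ have at least $21+21-29=13$ common neighbours. Distinct roots that are not neighbours have at most $12$, so $\beta$ and $\beta'$ are neighbours.

Let $Q$ be the set of their $27$ common neighbours. Let $E$ be the $E_6$ orthogonal to both, and put $e=|N\cap E|$. Apart from $\beta,\beta'$ and roots of $E$, the set $N$ consists of roots $\gamma$, $\beta-\gamma$ and $\beta'-\gamma$ with $\gamma\in Q$. On $Q$ we have $0\le f\le m$ and $0\le g\le m'$. With $b=f(\beta')$ and $b'=g(\beta)$,
\begin{align*}
\gamma\in N&\iff f(\gamma)>0\text{ and }g(\gamma)>0,\\
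\beta-\gamma\in N&\iff f(\gamma)<m\text{ and }g(\gamma)<b',\\
\beta'-\gamma\in N&\iff f(\gamma)<b\text{ and }g(\gamma)<m'.
\end{align*}
Let $F_k$ and $G_k$ be the subsets of $Q$ on which $f$ and $g$ take the value $k$. Summing over $Q$ gives $\ell(u)\ge29+\phi+\phi'$, where $\phi=\sum_{0<k<b}|F_k|-|F_m|$ and $\phi'$ is defined in the same way from $g$.

Exactly $\kappa b$ top roots are neighbours of $\beta'$, so $|F_m|=\kappa b-1$. The sum in $\phi$ counts the decompositions of a root of level $b$ into two roots of positive level. It equals $h-1$, where $h$ is the least height in level $b$. So $\phi=h-\kappa b$. For $b=1$ this is at least $-2$. For $2\le b<m$ it is at least $3$, because $h=11$ if $i=2$, $h\in\{7,16\}$ if $i=3$, and $h\ge b+3$ in general. As $\ell(u)\le29$, we conclude that $b=b'=1$.

Put $d=|F_0|$ and $d'=|G_0|$. The top roots are $\beta$, the elements of $F_m$, and the $\beta-\gamma$ with $\gamma\in F_0$. So $d=5,5,4,3,2,1$ for $i=2,\dots,7$, and $F_0$ is orthogonal to $F_m$. The same holds for $g$. Put $t=|F_0\cap G_{m'}|$ and $t'=|F_m\cap G_0|$. Every $\gamma\in Q$ outside these two intersections contributes a root to $N$, so
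\begin{equation}\label{eq:e}
e\le t+t'.
\end{equation}
An element of $Q$ is orthogonal to ten others. If $\gamma\in F_0$ is orthogonal to $G_0$, the description of $N$ above therefore gives
\begin{equation}\label{eq:count}
|N\cap\gamma^\perp|\le(10-d')+|F_0\setminus(G_{m'}\cup\{\gamma\})|+e.
\end{equation}

Suppose that $t=t'=0$, and by symmetry that $d\le d'$. Then $e=0$, so $E$ has a base for which $f$ and $-g$ are both dominant. The lowest element $\gamma$ of $Q$ lies in $F_0$. The set $G_0$ is an upper ideal with at most five elements, so these exceed $\gamma$ by at least $12$ simple roots of $E$. They are thus not neighbours of $\gamma$, and hence orthogonal to it. Now \eqref{eq:count} gives $|N\cap\gamma^\perp|\le9$, against Lemma \ref{lem:perp}.

By symmetry we may thus assume that $t>0$. Then $j\in\{2,3\}$ and $d'=5$. For $\gamma\in F_0\cap G_{m'}$, \eqref{eq:count} and \eqref{eq:e} give
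\[|N\cap\gamma^\perp|\le10+e-t\le10+t'\le12.\]
Lemma \ref{lem:perp}, applied to $u^{-1}$, forces $j=2$ and $e>t$. In particular $t'>0$, and symmetrically $i=2$.

On $E$, the function $g$ now vanishes on a subsystem $A_4+A_1$ and is a positive multiple of the inner product with the sum of the two roots in $G_{m'}$. The same holds for $f$ and $F_m$. If $t=2$, then every $\alpha\in E$ with $g(\alpha)>0$ has $\gamma-\alpha\in Q$ for some $\gamma\in F_0$. Then $f(\alpha)\le0$, so $e=0$, which is false. Hence $t=1$, symmetrically $t'=1$, and $e=2$.

Finally, $f$ and $-g$ restrict on $E$ to multiples of conjugates of the fundamental weights with numbers $3$ and $5$, in some order. So $N\cap E$ is the inversion set of an element of length $2$ whose only descent is $3$ on one side and $5$ on the other. As $s_3$ and $s_5$ commute, there is no such element.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E8slim}]
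By Lemma \ref{lem:both} we may assume, after inverting $u$ if necessary, that $i\in\{1,8\}$. For $i=1$ use Lemma \ref{lem:type1}. For $i=8$ the frame $\{\theta\}$ shows that $u\theta<0$. As $\theta$ has height $29$, we get $u=u_j$.
\end{proof}

In particular $u_8^{-1}=u_8$.

\begin{lemma}\label{lem:E8rigid}
Every clique is contained in $\{u_1,\dots,u_8\}$ or in $\{u_1^{-1},\dots,u_8^{-1}\}$, and all non-empty cliques are rigid.
\end{lemma}
\begin{proof}
Let $i,j\le7$ and $v=u_j^{-1}$. The root $v\theta$ is orthogonal to $-v\alpha_j=\theta$. It is dominant for $\alpha_1,\dots,\alpha_7$, since $8$ is the only left descent of $v$. So it is the highest root of $E_7$. Hence $vw_0\theta$ is obtained from $-\alpha_i$ by subtracting simple roots one at a time, and $u_i\le vw_0$. This proves the first claim.

Let $A\subseteq\{u_1,\dots,u_8\}$. Then (R2) is void and (R3)(b) holds. The ideal $I$ consists of the $w$ for which $w\theta$ has positive grade. The hypothesis of (R1) says that $\sigma^{-1}$ maps the roots of grade $1$ to roots of positive grade. Every root of positive grade is a sum of roots of grade $1$. So $\sigma$ permutes the roots of positive grade and lies in $W_K$.

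Let $A\subseteq\{u_1^{-1},\dots,u_8^{-1}\}$. The only root of grade $2$ is $\theta$, which has $28$ decompositions. If $\sigma$ violates (R1), then $t=(\sigma\theta,\theta)$ is $0$ or $-1$. For $u_j^{-1}\in A$, the hypothesis then implies that all roots with inner product $t$ with $\alpha_j$ are positive. But two of them add up to $t\alpha_j$. For (R2), the roots $\eta=11111111$ and $\theta-\eta$ have full support. Choose $w$ with $w^{-1}\theta=\eta$ and $w^{-1}s_8\theta=\eta-\theta$. Then $wB$ and $s_8ww_0B$ lie in every $\Omega_{u_j^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E8}]
The stated bound exceeds $8q^{91}$, so we may assume that $|C|\ge8q^{91}$. Then the clique in Corollary \ref{cor:recipe} is one of the two of size $8$. If $w\theta<0$, then $w\ge u_j$ for some $j$. So $C$ lies in the union of the cells with $w\theta>0$, or in the union of the cells with $w^{-1}\theta>0$. Both unions have the stated number of rational points.
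\end{proof}

\subsubsection{Reaching the upper bound}

For a maximal flag $F$, let $U(F)$ be the unipotent radical of its stabilizer. Its centre $Z(F)$ is a root subgroup. In these terms the two unions in the last proof read as follows.

\begin{theorem}\label{thm:E8eq}
For every maximal flag $F_0$ of $E_8(q)$, the sets
\[\{F\mid Z(F)\le U(F_0)\}\quad\text{and}\quad\{F\mid Z(F_0)\le U(F)\}\]
are EKR-sets of the size given in Theorem \ref{thm:E8}. If $q>3\cdot120!$, there are no other EKR-sets of this size. For all $q$, every EKR-set of maximal flags lies in one of these sets after at most $2\cdot120!\,q^{90}$ flags are removed.
\end{theorem}

\begin{cor}
Let $\emptyset\ne J\subseteq[8]$. If $8\in J$ and $q>3\cdot120!$, then the largest EKR-sets of flags of type $J$ in $E_8(q)$ have the same density as those of maximal flags. If $8\notin J$, their density is $(|J|+O(q^{-1}))q^{-29}$.
\end{cor}
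\begin{proof}
The first set in Theorem \ref{thm:E8eq} is a blow-up from type $\{8\}$. If $8\notin J$, the slim elements of length $29$ with right descent in $J$ are the $u_j^{-1}$ with $j\in J$. They form a clique, and Corollary \ref{cor:recipe} applies.
\end{proof}

\subsection{Conclusion and further research}

In each of the three types the examples exist for all $q$, and the condition on $q$ serves only to control the components of $\widehat C$ of smaller dimension.

\begin{prob}
Do Theorems \ref{thm:E6}, \ref{thm:E7} and \ref{thm:E8} hold for every prime power $q$?
\end{prob}

Among the exceptional buildings of rank at least three, only those of type $F_4$ remain. Theorem \ref{thm:order} applies to $F_4(q)$. However, our proof of Theorem \ref{thm:rigid} uses that all roots have the same length, and we have not treated the twisted group $^2E_6(q)$.

Finally, in each of our theorems the maximum is attained by a union of Schubert varieties, and Theorem \ref{thm:order} shows that this is always true up to a constant factor.

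\begin{prob}
Is it true for every untwisted group and every type $J=J^*$ that some largest EKR-set of flags of type $J$ is stable under a Borel subgroup?
\end{prob}

\end{document}
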